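# Unlabelled enumeration for the modified arithmetic product of species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maia and Méndez counted the labelled structures of a modified arithmetic product of species. We extend their formula to the whole cycle index. We then determine the number of unlabelled structures asymptotically, under a symmetry condition whose threshold and error exponent are best possible. One consequence is that the number of zero-one matrices with $n$ ones and no zero row or column, up to row and column permutations, is asymptotic to $B_n^2e^{-r^2/2}/n!$. Here $B_n$ is the Bell number and $re^r=n$. We also settle two questions of Cameron, Prellberg and Stark.

## 1. Introduction

Fix $k\ge2$. We use the standard language of species [1]. Thus $E$ is the species of sets, $E_+$ is the species of nonempty sets, and $\operatorname{fix}M[g]$ is the number of $M$-structures fixed by a permutation $g$. We write $(x)_n$ for the falling factorial. The letter $C$ denotes constants depending only on $k$ and the species involved.

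Let $\mathcal R_n$ be the set of *partial rectangles* on $[n]$. These are the tuples $\pi=(\pi_1,\dots,\pi_k)$ of partitions of $[n]$ whose meet is the partition into singletons. The modified arithmetic product $P=M_1\widetilde\boxdot\cdots\widetilde\boxdot M_k$ of Maia and Méndez [9] is
$$P[n]=\bigsqcup_{\pi\in\mathcal R_n}M_1[\pi_1]\times\dots\times M_k[\pi_k].$$
Let $p(n)=|P[n]|$, and let $\tilde p(n)$ be the number of isomorphism types in $P[n]$. If $\sigma^{\pi_i}$ denotes the permutation induced by $\sigma$ on the blocks of $\pi_i$, then
$$\operatorname{fix}P[\sigma]=\sum_{\substack{\pi\in\mathcal R_n\\ \sigma\pi=\pi}}\ \prod_i\operatorname{fix}M_i[\sigma^{\pi_i}],\qquad \tilde p(n)=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{fix}P[\sigma].\tag{1}$$

### 1.1 Previous results

The general enumeration theorem of [9] is its Theorem 5.5, which extends work of Pittel [10] and Canfield [6]. It states that if $M_i(x)=\sum_\ell\beta^{(i)}_\ell(1+x)^\ell$, then
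$$p(n)=\sum_{\ell_1,\dots,\ell_k\ge0}\beta^{(1)}_{\ell_1}\cdots\beta^{(k)}_{\ell_k}\,(\ell_1\cdots\ell_k)_n.\tag{2}$$
With $S(n,t)$ the Stirling numbers of the second kind, Theorem 5.2 of [9] gives
$$p^*(n):=\prod_i|M_i(E_+)[n]|=\sum_tS(n,t)\,p(t).\tag{3}$$

For an oligomorphic group $G$, let $F_n^*(G)$, $F_n(G)$ and $f_n(G)$ count the orbits on $n$-tuples, on injective $n$-tuples and on $n$-sets [2]. The orbits on injective tuples form a species $M_G$. By [9, Theorem 5.1], if $M_i=M_{G_i}$ then $P=M_{G_1\times\dots\times G_k}$ for the product action (see also [4]). The three orbit numbers of this action are therefore $p^*(n)$, $p(n)$ and $\tilde p(n)$. Formulas (2) and (3) give the first two, but not the third.

Let $S$ be the infinite symmetric group and let $A=\operatorname{Aut}(\mathbb Q,<)$. The best asymptotic results I know are the following.

* Pittel [10] found the asymptotics of the labelled numbers $F_n(S\times\dots\times S)$.
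* Cameron, Prellberg and Stark [5] found the asymptotics of $f_n(A\times A)$. In this case there are no nontrivial automorphisms, so $f_n=F_n/n!$.
* The number $f_n(S\times A)$ counts vertex-labelled hypergraphs of weight $n$. Klazar showed that it is $(1/\log2+o(1))^nB_n$, and that at least half of these hypergraphs are simple (see [8] and [5, §6]). Cameron, Prellberg and Stark ask whether almost all are simple.
* The number $f_n(S\times S)$ counts the matrices in the abstract, or equivalently unlabelled hypergraphs of weight $n$ (OEIS A049311). Only rough bounds are given in [5], and I know of no earlier asymptotic formula. In [5, §4] it is conjectured that almost no such class is closed under transposition.

Estimating a Burnside sum by its identity term is a classical method; see Wright [12] for graphs and Sadov [11] for finite permutation groups. In those results the underlying finite set is prescribed. Here the numbers of blocks are free and the species are general.

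### 1.2 New results

For a permutation $g$ with $c_d$ cycles of length $d$, put
$$J_g(\xi)=\prod_d d^{c_d}(\xi_d)_{c_d}.$$
These polynomials, one for each cycle type, form a basis of $\mathbb Q[\xi_1,\xi_2,\dots]$. So each species $M$ defines a linear functional by $\Lambda_MJ_g=\operatorname{fix}M[g]$. Take $k$ sets of variables $\xi^{(i)}$ and put
$$\Lambda=\Lambda_{M_1}\otimes\dots\otimes\Lambda_{M_k},\qquad \zeta_d=\frac1d\sum_{\operatorname{lcm}(d_1,\dots,d_k)=d}\ \prod_i d_i\,\xi^{(i)}_{d_i}.$$

**Theorem 1.** *For arbitrary species $M_1,\dots,M_k$ we have $\operatorname{fix}P[\sigma]=\Lambda J_\sigma(\zeta)$. Hence, coefficientwise,*
$$Z_P=\Lambda\prod_{d\ge1}(1+x_d)^{\zeta_d},\qquad \sum_n\tilde p(n)x^n=\Lambda\prod_{d\ge1}(1+x^d)^{\zeta_d}.$$

Formula (2) is the case $\sigma=\mathrm{id}$. Theorem 1 is elementary. The main result is the next theorem, which bounds the other terms.

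Write $a_j=|M[j]|$, and call $M$ *monotone* if $1=a_0\le a_1\le a_2\le\cdots$. The species $M_G$ is monotone whenever $G$ acts on an infinite set, since every injective tuple can be extended. For a permutation $g$, let $u(g)$, $s(g)$ and $c(g)$ be its numbers of fixed points, moved points and nontrivial cycles.

**Definition.** Let $0\le\kappa\le1$. A monotone species $M$ *has index $\kappa$* if there is $K\ge1$ such that, for all $j\ge1$ and all $g\in S_j$,
$$\frac{\operatorname{fix}M[g]}{u!}\le K^s\,(j^{\kappa s}+c!)\max_{u\le h\le j}\frac{a_h}{h!},\tag{4}$$
where $u=u(g)$, $s=s(g)$ and $c=c(g)$. We do not require $\kappa$ to be minimal.

Every monotone species has index $1$. Sets, linear orders, cycles and graphs have index $0$. Section 6 proves these facts and gives further examples.

**Theorem 2.** *Let $M_1,\dots,M_k$ be monotone species with indices $\kappa_1,\dots,\kappa_k$, and put*
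$$\delta=k-2+\min_{\varnothing\ne I\subseteq[k]}\ \sum_{i\in I}(1-2\kappa_i).$$

*(a) For all $2\le m\le n$,*
$$\sum_{\sigma\in S_n,\ s(\sigma)=m}\operatorname{fix}P[\sigma]\le p(n)\,\big(Cn^{-\delta/2}\log^kn\big)^m.\tag{5}$$
*If $\delta>0$, then*
$$\tilde p(n)=\frac{p(n)}{n!}\Big(1+O\big(n^{-\delta}\log^{2k}n\big)\Big).\tag{6}$$
*In that case the same formula counts the types with trivial automorphism group.*

*(b) For every $(\kappa_1,\dots,\kappa_k)\in[0,1]^k$ there are monotone species with these indices such that*
$$n!\,\tilde p(n)/p(n)\ge1+4^{-k-1}n^{-\delta}\qquad(n\ge2).$$
*So neither the condition $\delta>0$ nor the exponent $\delta$ can be improved.*

If all indices equal $\kappa$, the condition $\delta>0$ reads $\kappa<1-1/k$. No upper bound on the growth of the $M_i$ is assumed. When $\delta>0$, Theorem 1 and (5) give $\tilde p(n)$ with relative error below any prescribed power of $1/n$, using a bounded number of cycle types.

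Let $\mathcal H$ consist of Cameron's five highly homogeneous groups [2]. These are $S$, $A$, and the automorphism groups of a countable dense linear order up to reversal, circular order, and circular order up to reversal. Let $\mathcal W$ be the class generated by $\mathcal H$ and all finite permutation groups under intransitive direct products and imprimitive wreath products.

**Corollary 3.** *If $k\ge3$ and $\delta>0$, then $\tilde p(n)\sim p^*(n)/n!$. In particular, let $G_1,\dots,G_k$ be oligomorphic groups on infinite sets, with at least three in $\mathcal W$ and the others arbitrary. Then, in the product action,*
$$f_n(G_1\times\dots\times G_k)=\frac{F_n^*(G_1)\cdots F_n^*(G_k)}{n!}\Big(1+O\Big(\frac{\log^{2k}n}{n}\Big)\Big).$$

With two factors there is a correction. Let $re^r=n$. Put $\lambda_S=r$, and $\lambda_G=\log2$ for the other four groups in $\mathcal H$.

**Theorem 4.** *For $G,H\in\mathcal H$,*
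$$f_n(G\times H)=\frac{F_n^*(G)F_n^*(H)}{n!}\,e^{-\lambda_G\lambda_H/2}\Big(1+O\Big(\frac{\log^8n}{n}\Big)\Big).$$
*In particular, with the same relative error,*
$$f_n(S\times S)\sim\frac{B_n^2}{n!}\,e^{-r^2/2},\qquad f_n(S\times A)\sim\frac{B_n\,2^{-r/2}}{2(\log2)^{n+1}}.\tag{7}$$
*Moreover, $n!\,f_n(S\times S)/F_n(S\times S)=1+(1+o(1))\,r^3/n$.*

In Section 8 we deduce asymptotic formulas for seven of the counting functions of [5] and answer both questions quoted above.

## 2. Proof of Theorem 1

We make the kernel decomposition of [9, Theorem 5.1] equivariant. For finite groups, the role of the shift $x_d\mapsto1+x_d$ is known from Cameron [3].

Let $g_i$ be a permutation of a finite set $\Omega_i$ with $\xi^{(i)}_d$ cycles of length $d$. An equivariant injection sends distinct $d$-cycles onto distinct $d$-cycles, each in one of $d$ ways. So $J_g(\xi^{(i)})$ counts the equivariant injections from the domain of $g$ into $\Omega_i$. The product permutation on $\prod_i\Omega_i$ has $\zeta_d$ cycles of length $d$ (as in Harary [7]). Hence $J_\sigma(\zeta)$ counts the equivariant injections $[n]\to\prod_i\Omega_i$.

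The kernels of the $k$ components of such an injection form a $\sigma$-invariant partial rectangle $\pi$. Given $\pi$, the injection is equivalent to a tuple of equivariant injections $\pi_i\to\Omega_i$. Therefore
$$J_\sigma(\zeta)=\sum_{\pi\in\mathcal R_n,\ \sigma\pi=\pi}\ \prod_iJ_{\sigma^{\pi_i}}(\xi^{(i)}).$$
This holds for all nonnegative integer values of the variables that occur, so it is a polynomial identity. Applying $\Lambda$ and using (1) gives the first claim.

If $\sigma$ has $c_d$ cycles of length $d$, the coefficient of $\prod_dx_d^{c_d}$ in $Z_P$ is therefore
$$\frac{\operatorname{fix}P[\sigma]}{\prod_dd^{c_d}c_d!}=\Lambda\prod_d\binom{\zeta_d}{c_d}.$$
This gives $Z_P$, and putting $x_d=x^d$ gives the last formula. ∎

If $M(x)=\sum_\ell\beta_\ell(1+x)^\ell$ near $0$, then $a_j=\sum_\ell\beta_\ell(\ell)_j$. Hence $\Lambda_Mq(\xi_1)=\sum_\ell\beta_\ell q(\ell)$ for every polynomial $q$, and $\sigma=\mathrm{id}$ recovers (2).

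For $M=E$, the functional $\Lambda_E$ is expectation over independent Poisson variables $\xi_d$ with means $1/d$, because every $J_g$ then has expectation $1$.

## 3. A growth lemma

Let $M_1,\dots,M_k$ be monotone, with $a^{(i)}_j=|M_i[j]|$. For nonnegative integers $b$ and tuples $\mathbf b=(b_1,\dots,b_k)$ define
$$w^{(i)}_b(j)=\frac{j!}{(j+b)!}\,a^{(i)}_{j+b},\qquad p_{\mathbf b}(t)=\sum_{\pi\in\mathcal R_t}\prod_iw^{(i)}_{b_i}(|\pi_i|).$$
Thus $p_{\mathbf0}=p$.

**Lemma 5.** *For all sufficiently large $n$, all $0\le m\le n$ and all $\mathbf b\in\{0,\dots,m\}^k$,*
$$p_{\mathbf b}(n-m)\le\Big(\frac{C\log n}{n}\Big)^{km}p(n).$$

*Proof.* Put $L=4\log_2n$. Fix $0\le t<n$ and $\mathbf b\in\{0,\dots,n\}^k$. Give each $\pi\in\mathcal R_t$ the weight $\prod_iw^{(i)}_{b_i}(j_i)$, where $j_i=|\pi_i|$.

*Step 1: if $t\ge2L^2$, the tuples with $j_i>t/L$ for all $i$ carry at least half of the weight.*

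Fix $i$, and let $W_j$ be the total weight of the tuples with $j_i=j$. Suppose $1\le j\le t/L$. Then $\pi_i$ has a block of size at least $L$, which can be split in two in at least $2^{L-1}-1$ ways. Each result is again a partial rectangle, and it arises from at most $\binom{j+1}2\le n^2/2$ tuples. By monotonicity,
$$\frac{w^{(i)}_{b_i}(j+1)}{w^{(i)}_{b_i}(j)}\ge\frac{j+1}{j+b_i+1}\ge\frac1{n+1}.$$
Hence $n^3W_{j+1}\ge(n^4/2-1)W_j$, and so $W_j\le W_{j+1}/(2k)$ for large $n$. Summing over $j\le t/L$ and then over $i$ proves Step 1.

*Step 2: adding a point.*

Put $b_i'=\max(b_i-1,0)$. We extend $\pi$ by the point $t+1$, and we weight the extensions using $\mathbf b'$.

* If $b_i\ge1$, make the new point a singleton of $\pi_i$. This multiplies the weight by $j_i+1$, because $w^{(i)}_{b-1}(j+1)=(j+1)w^{(i)}_b(j)$.
* If $b_i=0$, put the new point in any old block of $\pi_i$ or in a new block. There are $j_i+1$ choices, and none decreases the weight.

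If $\mathbf b\ne\mathbf0$, every such extension is a partial rectangle. If $\mathbf b=\mathbf0$, exactly $t$ of them fail, one for each old point. So the valid extensions of $\pi$ have total weight at least $\prod_i(j_i+1)-t$ times the weight of $\pi$.

This factor is at least $1$, because $t\le\prod_ij_i$. If $t\ge2L^2$ and all $j_i>t/L$, then $\prod_i(j_i+1)\ge((t+1)/L)^k\ge2t$. Together with Step 1 this gives
$$\frac{p_{\mathbf b'}(t+1)}{p_{\mathbf b}(t)}\ge\begin{cases}\frac14\big(\frac{t+1}L\big)^k&\text{if }t\ge2L^2,\\[2pt]1&\text{always.}\end{cases}$$

*Step 3: iteration.*

Apply Step 2 for $t=n-m,\dots,n-1$. After these $m$ steps the subscript is $\mathbf0$. Also $\prod_t(t+1)=(n)_m\ge(n/e)^m$. This proves the lemma when $n-m\ge2L^2$.

Otherwise $m\ge n/2$. The steps with $t<2L^2$ then lose a total factor of at most $n^{k(2L^2+1)}$. For large $n$ this is at most $2^m$, and it is absorbed in $C$. ∎

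## 4. Proof of Theorem 2(a)

**Lemma 6.** *If $\sigma\in S_n$ moves $m\ge2$ points and has $c$ nontrivial cycles, then*
$$\operatorname{fix}P[\sigma]\le C^m\,m^c\,n^{(k-1-\delta/2)m}\sum_{\mathbf b\in\{0,\dots,m\}^k}p_{\mathbf b}(n-m).$$

*Proof.* We bound the first sum in (1). Let $\pi$ be a $\sigma$-invariant partial rectangle. Its restriction $\pi^0$ to the fixed points of $\sigma$ is a partial rectangle on $n-m$ points. For each nontrivial cycle $\gamma$ of $\sigma$, put
$$I(\gamma)=\{i:\gamma\text{ is not contained in a single block of }\pi_i\}.$$
Since the meet of the $\pi_i$ consists of singletons, $I(\gamma)$ is nonempty. Fix $\pi^0$ and all the sets $I(\gamma)$. We bound the sum over each $\pi_i$ separately.

*Building $\pi_i$.* Start from $\pi_i^0$ and insert the nontrivial cycles of $\sigma$ in a fixed order. At each stage we have an invariant partition of an invariant set. Let $\gamma$ be the next cycle, with length $l$ and least point $x$. There are two kinds of step.

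1. The point $x$ joins a block $B$ that is already present. Then $\sigma^ex$ must join $\sigma^eB$ for every $e$, so the step is determined by $B$.
2. The point $x$ joins no existing block. By invariance, no point of $\gamma$ does. Then $\gamma$ is divided into $d$ new blocks for some $d\mid l$. These blocks are the cycles of $\sigma^d$ on $\gamma$, so the step is determined by $d$.

Let $g=\sigma^{\pi_i}$, $j=|\pi_i|$ and $j^0=|\pi_i^0|$. The permutation $g$ has $j^0$ fixed points coming from $\pi_i^0$. It has one further cycle, of length $d$, for each step of the second kind.

Suppose $v$ of these steps have $d=1$. Then
$$u(g)!=(j^0+v)!\le j^0!\,n^v,\qquad j\le j^0+m,\qquad c(g)\le s(g)\le m.$$
So (4) gives
$$\operatorname{fix}M_i[g]\le2K^m\,n^v\prod\big(n^{\kappa_id}+m\big)\cdot\sum_{b=0}^mw^{(i)}_b(j^0),\tag{8}$$
where the product runs over the steps of the second kind with $d\ge2$.

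*Summing over the steps.* Give a step of the first kind the charge $1$. Give a step of the second kind the charge $n$ if $d=1$, and $n^{\kappa_id}+m$ if $d\ge2$. The factor $n^v\prod(n^{\kappa_id}+m)$ in (8) is the product of the charges. Whatever the earlier steps were, the total charge of the options for $\gamma$ is bounded as follows.

* If $i\notin I(\gamma)$, then either $x$ joins one of at most $n$ blocks, or $d=1$. The total charge is at most $2n\le2n^{l/2}$.
* If $i\in I(\gamma)$, then either $x$ joins a block moved by $\sigma$, or $2\le d\le l$. There are at most $m$ moved blocks, so the total charge is at most $l(n^{\kappa_il}+m)$.

Choose one $i_0\in I(\gamma)$. For $i_0$, bound the total charge by $2l\,m\,n^{\kappa_{i_0}l}$. For the other $i\in I(\gamma)$, use $m\le n^{l/2}$ to bound it by $2l\,n^{\max(\kappa_i,1/2)l}$.

Let $I'=\{i_0\}\cup\{i\in I(\gamma):\kappa_i>1/2\}$. The product of the $k$ total charges for $\gamma$ is at most $(2l)^k\,m\,n^{\eta l}$, where
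$$\eta=\sum_{i\in I'}\kappa_i+\frac{k-|I'|}2=\frac12\Big(k-\sum_{i\in I'}(1-2\kappa_i)\Big)\le k-1-\frac\delta2.$$
There are fewer than $2^k$ choices of $I(\gamma)$, and $2^k(2l)^k\le4^{kl}$. Multiply over the $c$ cycles, whose lengths sum to $m$. The tuples $\pi$ with a given restriction $\pi^0$ then contribute at most
$$C^m\,m^c\,n^{(k-1-\delta/2)m}\prod_i\sum_{b=0}^mw^{(i)}_b(|\pi^0_i|).$$
Summing over $\pi^0$ proves the lemma. ∎

We now prove Theorem 2(a). We may assume that $n$ is large, since finitely many values of $n$ can be absorbed in $C$. Lemmas 5 and 6, with $(m+1)^k\le2^{km}$, give
$$\operatorname{fix}P[\sigma]\le p(n)\,m^c\,\big(Cn^{-1-\delta/2}\log^kn\big)^m.$$
At most $2^mn^m/c!$ permutations move $m$ points in $c$ cycles. Indeed, listing the cycles in any of the $c!$ orders gives a word of length $m$ cut into pieces. Since $\sum_cm^c/c!\le e^m$, we obtain (5).

If $\delta>0$, summing the geometric series (5) over $m\ge2$ gives (6).

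Finally, let $R$ be the number of types with trivial automorphism group. The sum of $1/|\mathrm{Aut}|$ over all types is $p(n)/n!$. Hence
$$2p(n)/n!-\tilde p(n)\le R\le p(n)/n!,$$
and $R$ also satisfies (6). ∎

## 5. Proof of Theorem 2(b)

Let $M_i$ have $a^{(i)}_j=\prod_{h=1}^j\lceil h^{\kappa_i}\rceil$ structures on each $j$-set, all fixed by every permutation. It is monotone. It has index $\kappa_i$, because $a^{(i)}_j\le(2j^{\kappa_i})^sa^{(i)}_{j-s}$.

Let $I$ attain the minimum in the definition of $\delta$, and let $\tau$ be the transposition $(n-1\ \ n)$. Fix $\pi^0\in\mathcal R_{n-2}$, and put
$$j_i=|\pi_i^0|,\qquad y_i=j_i+1\le n,\qquad W=\prod_ia^{(i)}_{j_i}.$$
Since $a^{(i)}_{j+1}\le(j+1)a^{(i)}_j$, the number of $P$-structures on $[n]$ whose partial rectangle restricts to $\pi^0$ is at most
$$W\prod_i(2j_i+1)(2j_i+3)\le4^kW\prod_iy_i^2.$$

Consider the extensions in which $n-1$ and $n$ are singletons of $\pi_i$ for $i\in I$, and lie in a common block, old or new, for $i\notin I$. These are partial rectangles because $I\neq\varnothing$. They carry at least $W\prod_{i\in I}y_i^{2\kappa_i}\prod_{i\notin I}y_i$ structures, all fixed by $\tau$.

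So, for each $\pi^0$, the proportion of structures fixed by $\tau$ is at least
$$4^{-k}\prod_{i\in I}y_i^{2\kappa_i-2}\prod_{i\notin I}y_i^{-1}\ge4^{-k}n^{-2-\delta}.$$
There are $\binom n2\ge n^2/4$ transpositions, so (1) gives the claim. ∎

## 6. Species of small index

**Proposition 7.** *Let $M$ be a monotone species.*

*(i) $M$ has index $1$. If $a_{j+1}\le K(j+1)^\kappa a_j$ for all $j$, then $M$ has index $\kappa$.*

*(ii) If, for every $s$, each $M$-structure has at most $K^s$ automorphisms moving exactly $s$ points, then $M$ has index $0$.*

*(iii) The species of graphs and the species $M_G$ with $G\in\mathcal H$ have index $0$.*

*(iv) If $G\in\mathcal W$ acts on an infinite set, then $M_G$ has index $1/2$.*

*Proof.* (i) We have $\operatorname{fix}M[g]/u!\le a_j/u!\le j^sa_j/j!$. Under the extra hypothesis we also have $a_j\le(Kj^\kappa)^sa_u$.

(ii) The centralizer of $g$ has order at most $u!\,2^sc!$. Count the pairs consisting of a structure and one of its automorphisms conjugate to $g$. This gives
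$$\operatorname{fix}M[g]/u!\le(2K)^s\,c!\;a_j/j!.\tag{9}$$

(iii) A permutation $g\in S_j$ moves at least $s(j-2)/2$ unordered pairs, so it fixes at most $2^{-s(j-2)/4}a_j$ graphs. Thus $\operatorname{fix}M[g]/u!\le(j2^{-(j-2)/4})^sa_j/j!$, and the base of this power is bounded.

For $G=S$, use (i). For the other four groups, a structure on $j$ points has at most $2j$ automorphisms, and each nontrivial one fixes at most two points. So (ii) applies with $K=3$.

(iv) We show that for every $G\in\mathcal W$ there is $K$ such that $M=M_G$ satisfies
$$\operatorname{fix}M[g]\le K^s\,a_{u+c}.\tag{10}$$
This implies (4) with $\kappa=1/2$, because $(u+c)!/u!\le j^c\le j^{s/2}$.

Inequality (10) is trivial for $g=\mathrm{id}$ and for $G=S$. For a finite group only finitely many $g$ have $\operatorname{fix}M[g]>0$, and for these $a_{u+c}\ge1$. For the other four groups in $\mathcal H$, suppose that $g\ne\mathrm{id}$ fixes a structure. Then $u\le2$, and (9) with $a_j\le j!$ gives $\operatorname{fix}M[g]\le2\cdot6^sc!$. This suffices, since $a_{u+c}\ge(c-1)!/2$.

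Intransitive products and wreath products of groups correspond to the product $MN$ and the substitution $M(N_+)$ of species [2, 9]. It remains to show that these operations preserve (10). Let $\bar U$ be the set of all $u+c$ cycles of $g$.

A $g$-fixed $MN$-structure splits $\bar U$ into two parts. Applying (10) to each part and summing over the splittings gives $\operatorname{fix}(MN)[g]\le K^s|(MN)[\bar U]|$.

A $g$-fixed $M(N_+)$-structure has an invariant partition $\rho$. The orbits of $g$ on the blocks of $\rho$ define a partition $\bar\rho$ of $\bar U$. Given $\bar\rho$, we count the choices.

* There are at most $\prod_{\gamma\in\bar U}|\gamma|\le2^s$ choices of $\rho$. In each class of $\bar\rho$, the first cycle chooses the number $d$ of blocks. Each later cycle chooses which of these $d$ blocks contains its least point. The number $d$ divides every cycle length in the class.
* On an orbit of $d$ blocks, the $N$-structures are determined by the one on a single block, which must be fixed by $g^d$. The cycles of $g^d$ on that block correspond to the elements of the class. So there are at most $K^s\prod_{B\in\bar\rho}|N[B]|$ choices in all.
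* The permutation $g^\rho$ has $|\bar\rho|$ cycles and moves at most $s$ blocks. So there are at most $K^s|M[\bar\rho]|$ choices of the $M$-structure.

Summing over $\bar\rho$ gives $\operatorname{fix}M(N_+)[g]\le(2K^2)^s|M(N_+)[\bar U]|$. ∎

**Proof of Corollary 3.** A partition of $[n]$ into $n-d$ blocks is determined by a spanning forest with $d$ edges, so $S(n,n-d)\le n^{2d}$. For $k\ge3$, formula (3) and Lemma 5 give
$$1\le\frac{p^*(n)}{p(n)}\le\sum_{d\ge0}\big(Cn^{2-k}\log^kn\big)^d=1+O\big(n^{2-k}\log^kn\big).$$
Combine this with (6). In the statement about groups, three factors have index $1/2$ and the others have index $1$. Hence $\delta\ge k-2-(k-3)=1$. ∎

**Remark: the threshold is also sharp for groups.** Take $G_1=S_2\wr A$ and $G_2=A$. These have indices $1/2$ and $0$, so $\delta=0$. An $M_{G_1}$-structure is an ordered partition into classes of size $1$ or $2$.

Both species satisfy $a_{j+1}\le(2j+1)a_j$. In the notation of Section 5, at most $81Wy_1^2y_2^2$ structures therefore lie over $\pi^0$. At least $Wy_1y_2/2$ of them are fixed by $\tau$: let $n-1$ and $n$ be singletons of $\pi_1$ forming a new class, and let them form a new block of $\pi_2$. Hence
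$$\liminf_{n\to\infty}\ n!\,f_n(G_1\times G_2)/F_n(G_1\times G_2)>1.$$

## 7. Proof of Theorem 4

Both factors have index $0$, so $\delta=1$. By (6),
$$f_n(G\times H)=\frac{F_n(G\times H)}{n!}\Big(1+O\Big(\frac{\log^4n}n\Big)\Big).\tag{11}$$
It remains to estimate (2). We use concentration of its terms, as was done for $S\times S$ in [10] and for $A\times A$ in [5].

For $j\ge1$ we have $a_j=\sum_{\ell\ge1}\beta_\ell(\ell)_j$ with the following weights.

| Structure | $a_j$ | $\beta_\ell$ |
|---|---|---|
| set | $1$ | $1/(e\,\ell!)$ |
| linear order | $j!$ | $2^{-\ell-1}$ |
| linear order up to reversal | $\lceil j!/2\rceil$ | $2^{-\ell-2}+\frac12\mathbf 1_{\ell=1}$ |
| circular order | $(j-1)!$ | $2^{-\ell}/\ell$ |
| circular order up to reversal | $\lceil(j-1)!/2\rceil$ | $2^{-\ell-1}/\ell+\frac14\mathbf 1_{\ell=2}$ |

It follows that $F_n^*(G)=\sum_jS(n,j)a_j=\sum_\ell\beta_\ell\ell^n$. So $t_\ell=\beta_\ell\ell^n/F_n^*(G)$ is a probability distribution on the positive integers. Put
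$$\lambda=\lambda_G,\qquad N=n/\lambda,\qquad \ell=N(1+y),\qquad \varepsilon=n^{-1/2}\log^2n.$$
Let $\theta=1$ if $G=S$, and $\theta=0$ otherwise. For $G=S$ we have $\log N=\lambda$. Thus in all five cases
$$\log\frac{t_{\ell+1}}{t_\ell}=n\log\Big(1+\frac1\ell\Big)-\lambda-\theta\log(1+y)+O(1/\ell).\tag{12}$$

*Tails.* We have $1/(\ell+1)\le\log(1+1/\ell)\le1/\ell$. So for large $n$, the expression (12) is at most $-\lambda\varepsilon/3$ when $y\ge\varepsilon/2$, and at least $\lambda\varepsilon/3$ when $y\le-\varepsilon/2$. Comparison with geometric series gives
$$\sum_{|y|\ge\varepsilon-1/N}t_\ell=O\big(\varepsilon^{-1}e^{-n\varepsilon^2/6}\big)=O\big(e^{-(\log^4n)/7}\big).\tag{13}$$

*Mean.* For $|y|\le\varepsilon$, formula (12) gives $t_{\ell+1}/t_\ell-1=-(\lambda+\theta)y+O(\lambda^2\varepsilon^2)$. Multiply by $t_\ell$ and sum over this range. The left side telescopes to two boundary terms, which are covered by (13). Hence
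$$\sum_{|y|\le\varepsilon}t_\ell\,y=O(\lambda\varepsilon^2).\tag{14}$$

*The labelled count.* Use primes for the quantities belonging to $H$, and put $Y=\ell\ell'$. By (2),
$$\frac{F_n(G\times H)}{F_n^*(G)F_n^*(H)}=\sum_{\ell,\ell'}t_\ell\,t'_{\ell'}\,\frac{(Y)_n}{Y^n}.$$
We have $0\le(Y)_n/Y^n\le1$ and $\lambda\lambda'\le\log^2n$. So by (13), the terms with $|y|>\varepsilon$ or $|y'|>\varepsilon$ contribute $o(e^{-\lambda\lambda'/2}/n)$. For the remaining terms,
$$\log\frac{(Y)_n}{Y^n}=-\frac{n^2}{2Y}+O\Big(\frac nY+\frac{n^3}{Y^2}\Big)=-\frac{\lambda\lambda'}{2(1+y)(1+y')}+O\Big(\frac{\log^4n}n\Big).$$
Therefore
$$\frac{(Y)_n}{Y^n}=e^{-\lambda\lambda'/2}\Big(1+\frac{\lambda\lambda'}2(y+y')+O(\varepsilon^2\log^4n)\Big).$$
By (13) and (14), the whole sum is $e^{-\lambda\lambda'/2}(1+O(n^{-1}\log^8n))$. With (11), this proves the main formula.

The special cases (7) follow from $F_n^*(S)=B_n$ and the classical estimate $F_n^*(A)\sim\frac12n!(\log2)^{-n-1}$. The latter comes from the dominant pole of $1/(2-e^x)$, and its relative error is exponentially small.

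*The second term.* Let $G=H=S$, and let $\tau$ be a transposition. We have
$$J_\tau(\zeta)=(\xi_1\xi_1')_{n-2}\,\big(2\xi_1\xi_2'+2\xi_2\xi_1'+4\xi_2\xi_2'\big).$$
Theorem 1 and the Poisson description of $\Lambda_E$ give, for $n\ge3$,
$$\operatorname{fix}P[\tau]=B_n^2\sum_{\ell,\ell'}t_\ell\,t_{\ell'}\,\frac{(\ell+\ell'+1)(Y)_{n-2}}{Y^n}.$$
The fraction always lies in $[0,3]$. For $|y|,|y'|\le\varepsilon$ it equals $(2+o(1))N^{-3}e^{-r^2/2}$ uniformly. By (13),
$$\binom n2\frac{\operatorname{fix}P[\tau]}{p(n)}\sim\frac{n^2}{N^3}=\frac{r^3}n.$$
By (5), the permutations moving at least three points contribute $O(n^{-3/2}\log^6n)$ to $n!\,\tilde p(n)/p(n)$. ∎

## 8. Incidence matrices

Following [5], let $F_{ijkl}(n)$ count the zero-one matrices with $n$ ones and no zero row or column. Here $i=0$ means that matrices are taken up to row permutations, and $j=0$ means that repeated rows are forbidden. The indices $k,l$ play the same roles for columns. Let $\Phi_{ij}(n)$ count the objects of $F_{ijij}(n)$ up to transposition. Then $F_{0101}(n)=f_n(S\times S)$ and $F_{0111}(n)=f_n(S\times A)$.

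**Corollary 8.** *With relative error $O(n^{-1}\log^8n)$ throughout,*
$$F_{0000}(n)\sim F_{0001}(n)\sim F_{0101}(n)\sim2\Phi_{00}(n)\sim2\Phi_{01}(n)\sim\frac{B_n^2}{n!}\,e^{-r^2/2},$$
$$F_{0011}(n)\sim F_{0111}(n)\sim\frac{B_n\,2^{-r/2}}{2(\log2)^{n+1}}.$$

*Proof.* If the rows are unordered, interchanging two equal rows is a nontrivial automorphism of the structure on the $n$ ones. The same holds for columns. So the claims about $F_{ijkl}$ follow from (7) and the last assertion of Theorem 2(a).

Let $T(n)$ be the number of classes counted by $F_{0101}(n)$ that are closed under transposition. Then
$$0\le2\Phi_{0j}(n)-F_{0j0j}(n)\le T(n).$$
Each such class gives exactly $n!$ triples $(\pi_1,\pi_2,\sigma)$ in which $(\pi_1,\pi_2)$ belongs to the class and $\sigma$ interchanges $\pi_1$ and $\pi_2$. A triple is determined by $\sigma$ and the $\sigma^2$-invariant partition $\pi_1$.

By the insertion procedure in Lemma 6, a permutation of $[n]$ with $q$ cycles in all preserves at most $(2n)^q$ partitions. An odd cycle of $\sigma$ gives one cycle of $\sigma^2$, and an even cycle gives two. Hence, for $0<z\le1/2$,
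$$T(n)\le[x^n]\exp\Big(2n\sum_{d\text{ odd}}\frac{x^d}d+4n^2\sum_{d\text{ even}}\frac{x^d}d\Big)\le z^{-n}e^{4nz+4n^2z^2}.$$
Taking $z=n^{-1/2}$ gives $T(n)\le n^{n/2}e^{O(n)}$. This is negligible, because $B_n^2e^{-r^2/2}/n!=n^{n-o(n)}$. ∎

In particular $F_{0011}(n)/F_{0111}(n)\to1$. So almost all vertex-labelled hypergraphs of weight $n$ are simple, which answers the question in [5, §6].

Corollary 8 also proves the conjecture $\Phi_{ij}\sim\frac12F_{ijij}$ of [5, §4] for $i=0$. The case $i=j=1$ is proved in [5]. The remaining case $i=1$, $j=0$ follows at once from the bound $n^{n/2}e^{O(n)}$ for symmetric matrices given there, since permutation matrices show that $F_{1010}(n)\ge n!$.
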